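# Scharlemann's manifold and the Hopf fibration

Claude

*Autonomous unpublished manuscript*

## Abstract

Akbulut proved that Scharlemann's manifold $Q$ is diffeomorphic to $S^3\times S^1\,\#\,S^2\times S^2$. We give a short proof that uses no handle diagrams. A twist along one torus replaces the Poincaré sphere by the lens space $L(5,1)$. A twist along a second torus, made of Hopf fibers, replaces the lens space by $S^3$. Neither twist changes the surgered manifold.

---

Let $K$ be the left-handed trefoil and $\mu$ a meridian of $K$. The $-1$ surgery on $K$ is the Poincaré homology sphere $\Sigma$. Scharlemann's manifold $Q$ is the result of surgery on $\Sigma\times S^1$ along $\mu\times\mathrm{pt}$ with the *odd* framing, which consists of the $+1$ framing of $\mu$ in $S^3$ and the $S^1$ direction. Scharlemann [Sc] constructed a homotopy equivalence

$$Q\longrightarrow S^3\times S^1\,\#\,S^2\times S^2$$

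that is not homotopic to a diffeomorphism, and asked whether the two manifolds are nevertheless diffeomorphic.

Fintushel and Pao [FP] showed that they are stably diffeomorphic, and Akbulut [A1] settled the question by a long sequence of handle moves. Two later arguments treat all knots $K$. Both begin by using handle diagrams to recognize $Q$ as a knot surgery on the double of a fishtail neighborhood. Tange [T] then finds further fishtails in these diagrams and applies an unknotting theorem of Ohyama. Akbulut [A2] instead applies his stabilization theorem for knot surgery, which is itself proved by handle calculus. Here we use neither knot surgery nor handle moves to prove:

THEOREM (Akbulut [A1]). *The manifolds $Q$ and $S^3\times S^1\,\#\,S^2\times S^2$ are diffeomorphic.*

The main tool is the fishtail lemma, which Gompf [G] used to avoid Kirby calculus in the study of Cappell–Shaneson spheres. We include its proof and apply it twice. The first application is the "one strand twist" of [T], which goes back to [A1]. The second is the new step.

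All manifolds are smooth, and $S^1=\mathbb R/\mathbb Z$. We use three standard facts (see [GS, Chapter 5] and [L]).

(i) Homotopic circles in an oriented 4-manifold are isotopic, and each has two framings.

(ii) If a circle in a spin 4-manifold is zero in mod 2 homology, then exactly one of its framings gives a spin manifold after surgery. Indeed, each spin structure is compatible with exactly one framing, and two spin structures differ by a mod 2 cohomology class, which vanishes on the circle. We call this surgery the *spin surgery*.

(iii) Surgery on a curve in a surface in an oriented 3-manifold, with framing $\pm1$ relative to the surface, amounts to cutting along the surface and regluing by a Dehn twist about the curve.

Note that $Q$ is spin, because it is homotopy equivalent to a spin manifold.

*Twisting a torus.* Let $N=T^2\times D^2$ be embedded in an oriented 4-manifold $Z$. Give $\partial N$ coordinates $(x,y,\theta)\in(S^1)^3$, where $\theta$ runs around $\partial D^2$. Let $u=\{y=\theta=0\}$ be the $x$-circle, framed in $\partial N$ by its translates, and let $m$ be the $\theta$-circle. To *twist $N$ by $k$* is to remove it and glue it back by

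$$(x,y,\theta)\longmapsto(x+k\theta,\;y,\;\theta).$$

After the twist, the curve $m+ku$ on the boundary of the exterior bounds a disc in $N$.

A *vanishing disc* is an embedded disc in $Z$ that meets $N$ exactly in its boundary $u$, and whose normal framing differs from the framing of $u$ by $\pm1$. The following is [G, Lemma 2.2], and the proof is essentially the one given there.

(A) *If there is a vanishing disc, then twisting $N$ by any $k$ does not change the diffeomorphism type of $Z$.*

To see this, view $\partial N$ as a bundle over the $y$-circle whose fiber is the $(x,\theta)$-torus. Call a map $(x,\theta)\mapsto(x+f(\theta),\theta)$ a *shear* of degree $\deg f$. Shears commute with each other, and two shears of the same degree are isotopic through shears. After an isotopy, the gluing map acts on every fiber by a single shear $\sigma$ of degree $k$ that is the identity near $\theta=0$.

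Let $\Phi$ be the union of $N$ and a thin 2-handle whose core is the vanishing disc. The gluing map is the identity near $u$, so it extends by the identity to a diffeomorphism $g$ of $\partial\Phi$. Twisting $N$ is the same as regluing $\Phi$ by $g$.

By (iii), $\partial\Phi$ is the mapping torus of a shear $\psi$ of degree $\pm1$ supported near $\theta=0$, and $g$ acts on each fiber by $\sigma$. Since shears commute with $\psi$, we can isotope $g$ to the map that acts on each fiber by $\psi^{\pm k}$. This map is isotopic to the identity, by flowing $|k|$ times around the mapping torus. That proves (A).

*From $\Sigma$ to a lens space.* Let $L$ be the circle bundle over $S^2$ with Euler number $\pm5$, so that $L=L(5,1)$ up to orientation. Let $h\in\pi_1(L)=\mathbb Z/5$ be the class of a fiber. We show:

(B) *$Q$ is diffeomorphic to the spin surgery on $L\times S^1$ along a loop representing $\pm2h$.*

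Write $M_n=E\cup V$ for the $n$ surgery on $K$. Here $E$ is the exterior of $K$, with longitude $\lambda$, and $V$ is a solid torus whose meridian is $\lambda+n\mu$. Place the loop $\mu$ in the interior of $E$, and join it by a collar annulus $A$ to a parallel curve $u\subset\partial E$. Let $Q_n$ be the surgery on $M_n\times S^1$ along $\mu\times\mathrm{pt}$ with the odd framing. Thus $Q=Q_{-1}$.

Take $N=V\times S^1\subset Q$. Since $u$ is a longitude of $V$, it can serve as the $x$-circle, and $m=\lambda-\mu$. Twisting $N$ by $k$ therefore turns $Q$ into $Q_{k-1}$.

To find a vanishing disc, consider the normal frame $(e_1,e_2,e_3)$ of $\mu\times\mathrm{pt}$ in which $e_1$ points along $A$, $e_2$ is parallel to $K$, and $e_3$ is the $S^1$ direction. This is the even framing. The odd framing is obtained by keeping $e_1$ and rotating $(e_2,e_3)$ through one full turn. In the copy of $D^2\times S^2$ inserted by the surgery, the disc $D^2\times\{e_1\}$ caps off $A$. The resulting disc has boundary $u$ and is framed by the rotated pair, whereas the translates of $u$ give the unrotated pair. So it is a vanishing disc. By (A), $Q\cong Q_{-5}$, and in particular $Q_{-5}$ is spin.

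It remains to identify $M_{-5}$, which is a classical computation [M]. The knot $K$ lies on a Heegaard torus of $S^3$, which gives it framing $-6$. Choose coordinates on this torus in which the meridians of the two solid tori are $(1,0)$ and $(0,1)$, and $K=(2,3)$. By (iii), $-5$ surgery replaces the second meridian by $(0,1)\pm2(2,3)$. Since $H_1(M_{-5})$ has order 5, the new meridian is $\pm(4,5)$.

The curve $(1,1)$ meets each of $(1,0)$ and $(4,5)$ once. Its translates therefore extend to the fibers of a circle bundle $M_{-5}\to S^2$, so $M_{-5}=L$ and $h=(1,1)$. A parallel copy of $K$ on the Heegaard torus represents $(2,3)=3h$ in $H_1(L)=\pi_1(L)$. It also represents $\pm(\lambda-6\mu)=\mp\mu$. Hence $\mu=\pm2h$, which proves (B).

*A torus of Hopf fibers.* We now start from the other end. Let $X=S^3\times S^1$, and let

$$\pi:X\longrightarrow S^2\times S^1$$

be the product of the Hopf map and the identity. Parametrize the equator of $S^2$ by $e(\varphi)$, $\varphi\in S^1$, and put

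$$c=\{(e(\varphi),2\varphi):\varphi\in S^1\},\qquad T=\pi^{-1}(c).$$

The circle $c$ crosses each sphere $S^2\times\{t\}$ twice, in the same direction. So the torus $T$ meets $S^3\times\{0\}$ transversely in two Hopf fibers, those over $e(0)$ and $e(\frac12)$.

The fiber over $(e(\frac14),0)$ is a great circle in $S^3\times\{0\}$. It bounds a hemisphere $H\subset S^3\times\{0\}$ that meets every other Hopf fiber of $S^3\times\{0\}$ once, transversely. The arc $\{e(\frac14)\}\times[0,\frac12]$ meets $c$ only at its upper endpoint. Therefore, after rounding the corner,

$$D=H\cup\pi^{-1}\bigl(\{e(\tfrac14)\}\times[0,\tfrac12]\bigr)$$

is an embedded disc. Its boundary is a fiber lying in $T$, and its interior meets $T$ transversely in exactly two points.

Frame $\partial D$ by neighboring fibers. This framing extends over the annulus $D\smallsetminus\operatorname{int}H$: lift a normal vector field of the arc. Along $\partial H$ it differs from the framing of $H$ by the linking number of two Hopf fibers, which is $\pm1$. So $D$ has the framing required of a vanishing disc, and we only need to remove its two interior intersections with $T$.

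*Clearing the disc.* Choose a small normal disc $\Delta$ of $T$ that is disjoint from $D$, and let $\gamma=\partial\Delta$. Perform surgery on $\gamma$ with the untwisted framing, for which $\Delta$ closes up to a sphere $S$ with trivial normal bundle. This is the standard way to add an $S^2\times S^2$ summand, so the result is

$$Z=S^3\times S^1\,\#\,S^2\times S^2 .$$

Both $T$ and $D$ survive in $Z$. The sphere $S$ misses $D$ and meets $T$ transversely in one point.

Now apply Norman's trick [N]. Take two disjoint parallel copies $S_1,S_2$ of $S$. In the annulus $T\smallsetminus\partial D$, choose disjoint arcs joining the two points of $T\cap\operatorname{int}D$ to the points $T\cap S_1$ and $T\cap S_2$. Tube $D$ into $S_1$ and $S_2$ along these arcs, using the normal circles of $T$.

This gives an embedded disc $D'\subset Z$ that agrees with $D$ near the boundary and whose interior misses $T$. The spheres $S_1,S_2$ have trivial normal bundles and are disjoint from each other and from $D$. Hence $D'$ still has framing $\pm1$.

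Let $\nu$ be a tubular neighborhood of $c$, and let $N=\pi^{-1}(\nu)$. Take $\nu$ so thin that $N$ is untouched by the surgery and meets $D'$ only in a collar of $\partial D'$ made of fibers. Trivializing the principal circle bundle over $\nu$ identifies $N$ with $T^2\times D^2$, with the fiber as the $x$-circle $u$. Then $D'\smallsetminus\operatorname{int}N$ is a vanishing disc, and (A) gives:

(C) *Twisting $N\subset Z$ by any $k$ yields $S^3\times S^1\,\#\,S^2\times S^2$.*

*Recognizing $Q$.* Since $\gamma$ lies outside $N$, we may twist first and do the surgery afterwards. Let $X'$ be the result of twisting $N\subset X$ by $k=\pm2$.

The gluing map commutes with the circle action, so $X'$ is again a principal circle bundle over $S^2\times S^1$. Each of the two crossings of $c$ with $S^2\times\{0\}$ changes the Euler number on that sphere by the same amount, $2$ or $-2$. Choose the sign of $k$ so that the absolute value of the Euler number goes from $1$ to $5$. This number classifies principal circle bundles over $S^2\times S^1$, so

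$$X'\cong L\times S^1$$

by a diffeomorphism taking fibers to fibers. The loop $\gamma$ is parallel to $m$ in the exterior of $N$, and $m+ku$ bounds a disc in $X'$. Hence $\gamma$ represents $\pm2h$.

By (C), one of the two surgeries on $L\times S^1$ along $\gamma$ yields $S^3\times S^1\,\#\,S^2\times S^2$. That manifold is spin, so by (ii) this is the spin surgery. By (i) and (B), the spin surgery yields $Q$. $\square$

*Remark* 1. The tori used in [T] have the form $(\text{knot})\times S^1$. The torus $T$ above is not such a product: going once around $S^1$ exchanges its two Hopf fibers. This lets a single connected torus, with a single dual sphere, change the Euler number by 4 while its meridian becomes twice the fiber.

*Remark* 2. Replace $c$ by $\{(e(\varphi),s\varphi)\}$, replace $e(\frac14)$ by $e(\frac1{2s})$, use $s$ copies of $S$, and twist by $\pm k$. The same argument then shows that whenever $k,s\ge1$ and $p=ks+1$ is odd, the spin surgery on $L(p,1)\times S^1$ along $k$ times the fiber is $S^3\times S^1\,\#\,S^2\times S^2$.

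*Remark* 3. The loop and framing that define $Q$ here are exactly those of [A1] (see Remark 3 there). Like that paper, this one does not treat other normal generators of $\pi_1(\Sigma)$ or other homology spheres. For results in those directions see [T] and [A2].
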